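\documentclass[oneside,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of a Conjecture of Agashe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11G07, 11G40}

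\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of conductor $N$, and let $E^d/\Q$ be its twist by a square-free integer $d\neq\pm1$ prime to $N$. Settling a conjecture of Agashe, Melistas showed that when $L(E^d,1)\neq0$, the odd part of $|E^d(\Q)|^2$ divides the order of the Shafarevich--Tate group of $E^d$ times the product of its Tamagawa numbers. We give a short proof of his theorem, in a slightly sharper form. The idea is that dividing $E^d$ by a rational point of order $3$ does not change its least positive real period. Repeating this leads to a curve without odd torsion, for which the divisibility is trivial, and Cassels' isogeny theorem carries it back to $E^d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, and write $E^d/\Q$ for its quadratic twist by a non-zero integer $d$. For any elliptic curve $A/\Q$, let $\Sha(A/\Q)$ be its Shafarevich--Tate group, $c_p(A)$ its Tamagawa number at $p$, and $\omega_A$ the invariant differential of a global minimal Weierstrass equation. Put $\Omega(A)=\int_{A(\R)}|\omega_A|$ and, when $A(\Q)$ and $\Sha(A/\Q)$ are finite,
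\[
 B(A)=\frac{|\Sha(A/\Q)|\cdot\prod_p c_p(A)}{|A(\Q)|^2}.
\]
According to the Birch and Swinnerton-Dyer conjecture, $B(A)=L(A,1)/\Omega(A)$. Agashe \cite{aga} found that for many twists $A$ of optimal curves the right-hand side lies in $\Z[\frac12]$, and was led to the following prediction \cite[Conjecture 5.3]{pal}. We say that $m$ divides $n$ \emph{up to a power of $2$} if $n/m\in\Z[\frac12]$.

\begin{conjecture}[Agashe]\label{conj}
Suppose that $E$ is optimal, that $-D<0$ is a fundamental discriminant prime to $N$, and that $L(E^{-D},1)\neq0$. Then, up to a power of $2$,
\[
 |E^{-D}(\Q)|^2\quad\text{divides}\quad|\Sha(E^{-D}/\Q)|\cdot\prod_{p\mid N}c_p(E^{-D}).
\]
\end{conjecture}

Melistas proved this conjecture, without the optimality hypothesis. The purpose of this paper is to give a simpler proof of his main result, \cite[Theorem 1.2]{mel}.

\begin{theorem}[Melistas; see Corollary \ref{cor:torsion} and Theorem \ref{thm:general}]\label{thm:main}
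Let $E/\Q$ have conductor $N$, and let $d$ be square-free with $|d|>1$ and $\gcd(d,N)=1$.
\begin{enumerate}[label=(\roman*)]
 \item Unless $d=\pm3$, the group $E^d(\Q)_{\mathrm{tors}}$ is killed by $8$.
\end{enumerate}
If in addition $L(E^d,1)\neq0$, then $E^d(\Q)$ and $\Sha(E^d/\Q)$ are finite and, up to a power of $2$,
\begin{enumerate}[label=(\roman*),resume]
 \item for $d\neq3$, $\;|E^d(\Q)|^2$ divides $|\Sha(E^d/\Q)|\cdot\prod_{p\mid N}c_p(E^d)$;
 \item for $d=3$, $\;|E^d(\Q)|^2$ divides $|\Sha(E^d/\Q)|\cdot\prod_{p\mid 2N}c_p(E^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our argument gives a little more. In Part (i) one may replace $8$ by $2$ when $|d|>3$. The divisibility in Part (ii) holds whenever $L(E^d,1)\neq0$ and at least one prime not dividing $N$ ramifies in $\Q(\sqrt d)$. This single statement contains Parts (ii) and (iii) as well as Conjecture \ref{conj}.
\end{remark}

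The hard case is the one where $d=\pm3$ and $E^d$ has a rational point $P$ of order $3$. Inspired by work of Byeon, Kim, and Yhee (see \cite{bky}), Melistas treats it by descent along the isogeny $E^d\to E^d/\langle P\rangle$. He shows that the ratio of the two real periods is $1$ or $3$ \cite[(3.5)]{mel} and allows for both values. He then compares the Tamagawa numbers of the two curves prime by prime, in several cases, with the help of root numbers and parity arguments. His proof also relies on Mazur's torsion theorem, on tables of Kodaira types, and on a theorem of Lorenzini about points of order $9$.

We need none of these tools. If $p\nmid N$ ramifies in $\Q(\sqrt d)$, then twice any rational point of $E^d$ lies in the formal group of $E$ over $\Q_p(\sqrt d)$. This gives Part (i) at once. It also shows that \emph{the period ratio $3$ never occurs}, so that $E^d$ may be replaced by $E^d/\langle P\rangle$. After finitely many replacements no point of order $3$ is left, and then there is nothing to prove. No Tamagawa number at a prime dividing $N$ is ever examined.

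Apart from textbook facts, the proof uses the following two theorems.

\begin{theorem}[Gross--Zagier, Kolyvagin, and modularity; see {\cite[Theorem 3.22]{dar}}]\label{thm:kol}
If $A/\Q$ is an elliptic curve with $L(A,1)\neq0$, then $A(\Q)$ and $\Sha(A/\Q)$ are finite.
\end{theorem}

\begin{theorem}[Cassels \cite{cas}; see also {\cite[Section I.7]{mil}}]\label{thm:cas}
Let $A$ and $A'$ be elliptic curves over $\Q$ that are isogenous over $\Q$. If $A(\Q)$ and $\Sha(A/\Q)$ are finite, then so are $A'(\Q)$ and $\Sha(A'/\Q)$, and $\Omega(A)B(A)=\Omega(A')B(A')$.
\end{theorem}

Both are already inputs to \cite{mel}, the second in the form of Cassels' formula for Selmer groups together with the Cassels--Tate pairing. They hold for all curves of analytic rank $0$ and give no divisibility by themselves: the curve with LMFDB label 44.a2 has $B=1/3$ \cite[Remark 1.4]{mel}.

\begin{remark}
Several of our steps have precedents. Bounding torsion through the formal group is classical, and local restrictions on points of prime order on ramified twists were obtained by Melistas in \cite{mel2}, for abelian varieties; see also \cite{pin}. T.~and V.~Dokchitser \cite[Table 1 and Theorem 1.2]{dd} describe how minimal differentials and real periods change under an isogeny of prime degree. Lemma \ref{lem:diff} and the statement on real periods in Lemma \ref{lem:lattice} are essentially special cases of their results, once the kernel is known to lie in the formal group; we prove them directly. The idea of moving through an isogeny class towards smaller period lattices goes back to Stevens \cite{ste}, and chains of $3$-isogenies appear in \cite{bky}. In \cite{mel3}, for a different purpose, Cassels' theorem is applied to a curve with a point of order $7$ and an isogenous curve without one. Our contribution is to observe that the real period stays fixed along the whole chain of $3$-isogenies starting at $E^d$, and that this proves the theorem.
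\end{remark}

Section \ref{sec:torsion} contains the local lemma and Part (i) of Theorem \ref{thm:main}. Section \ref{sec:three} deals with points of order $3$, and ends with Parts (ii) and (iii) and Conjecture \ref{conj}.

\section{The torsion subgroup of a ramified twist}\label{sec:torsion}

From now on $d\neq1$ is a square-free integer. The twist $E^d$ comes with an isomorphism $\iota=\iota_E\colon E^d\to E$, defined over $\Q(\sqrt d)$, whose Galois conjugate is $-\iota$.

Let $p\nmid N$ be a prime that ramifies in $\Q(\sqrt d)$. Let $K=\Q_p(\sqrt d)$, with maximal ideal $\mm$ and normalized valuation $v$, so that $v(p)=2$. The curve $E$ has good reduction over $K$. We identify the kernel of reduction in $E(K)$ with $\widehat E(\mm)$, where $\widehat E$ is the formal group of a minimal equation of $E$ \cite[Proposition VII.2.2]{aec}.

\begin{lemma}\label{lem:formal}
For every $P\in E^d(\Q_p)$ we have $\iota(2P)\in\widehat E(\mm)$.
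\end{lemma}

\begin{proof}
Let $\sigma$ generate $\mathrm{Gal}(K/\Q_p)$ and put $Q=\iota(P)$, so that $\sigma Q=-Q$. Since $K/\Q_p$ is ramified, $\sigma$ acts trivially on the residue field. Hence $2Q=Q-\sigma Q$ reduces to zero.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $p\nmid N$ ramify in $\Q(\sqrt d)$. Then $E^d(\Q)_{\mathrm{tors}}$ is killed by $8$ if $p=2$, by $6$ if $p=3$, and by $2$ if $p\geq5$.
\end{proposition}

\begin{proof}
By \cite[Proposition IV.3.2 and Theorem IV.6.1]{aec}, a non-zero torsion element $z\in\widehat E(\mm)$ has order $p^n$ for some $n\geq1$, and
\[
 1\leq v(z)\leq\frac{v(p)}{p^n-p^{n-1}}=\frac{2}{p^{n-1}(p-1)}.
\]
Thus $p^n\in\{2,3,4\}$. The claim now follows from Lemma \ref{lem:formal}.
\end{proof}

\begin{corollary}\label{cor:torsion}
Suppose that $|d|>1$ and $\gcd(d,N)=1$. Then $E^d(\Q)_{\mathrm{tors}}$ is killed by $8$ if $d=\pm2$, by $6$ if $d=\pm3$, and by $2$ otherwise. In particular, Part (i) of Theorem \ref{thm:main} holds.
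\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:torsion} to each prime dividing $d$.
\end{proof}

\section{Twists with a rational point of order 3}\label{sec:three}

The remaining parts of Theorem \ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:three}
Suppose that $E/\Q$ has good reduction at $3$ and that $3\mid d$. If $E^d(\Q)$ and $\Sha(E^d/\Q)$ are finite, then $B(E^d)\in\Z[\frac12]$.
\end{theorem}

We prove it after two lemmas, in which $E$ and $d$ are as in the first sentence of the theorem and the notation of Section \ref{sec:torsion} is used with $p=3$. Over $\Z_3$, choose an equation $y^2=x^3+a_2x^2+a_4x+a_6$ for $E$ with unit discriminant. Then $E^d$ and $\iota$ are given by
\begin{equation}\label{eq:twist}
 y^2=x^3+da_2x^2+d^2a_4x+d^3a_6,\qquad \iota(x,y)=\Bigl(\frac xd,\frac{y}{d\sqrt d}\Bigr).
\end{equation}
This equation is minimal over $\Z_3$, because its discriminant has valuation $6<12$. Since $\iota^*(dx/2y)=\sqrt d\cdot dx/2y$, it follows that
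\begin{equation}\label{eq:omega}
 \iota^*\omega_E\in\Z_3^\times\cdot\sqrt d\;\omega_{E^d}.
\end{equation}

\begin{lemma}\label{lem:diff}
Let $P\in E^d(\Q)$ have order $3$. There are an elliptic curve $F/\Q$ with good reduction at $3$ and an isogeny $\phi\colon E^d\to F^d$ over $\Q$ with kernel $\langle P\rangle$ such that
\[
 \phi^*\omega_{F^d}=\pm3\,\omega_{E^d}.
\]
\end{lemma}

\begin{proof}
The subgroup $\langle\iota(P)\rangle$ of $E$ is Galois stable. Let $\psi\colon E\to F$ be the quotient by it. Being isogenous to $E$, the curve $F$ has good reduction at $3$ \cite[Corollary VII.7.2]{aec}. The isogeny $\phi=\iota_F^{-1}\circ\psi\circ\iota_E$ has kernel $\langle P\rangle$. It is defined over $\Q$, since conjugation changes the sign of both $\iota_E$ and $\iota_F$.

Isogenies extend to N\'eron models, so $\phi^*\omega_{F^d}=\lambda\omega_{E^d}$ and $\psi^*\omega_F=\mu\omega_E$ with $\lambda,\mu\in\Z$. The same applies to the dual of $\phi$, whose composite with $\phi$ is $[3]$; hence $\lambda\mid3$. By \eqref{eq:omega} for $E$ and for $F$, we have $\ord_3(\lambda)=\ord_3(\mu)$. It therefore suffices to show that $3\mid\mu$.

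The extension of $\psi$ to N\'eron models induces a homomorphism $\widehat E\to\widehat F$, given by a series $\mu T+\cdots\in\Z_3[[T]]$ \cite[Corollary IV.4.3]{aec}. If $\mu$ were a unit of $\Z_3$, this series would be invertible under composition, and $\psi$ would be injective on $\widehat E(\mm)$. But $\psi$ kills the non-zero point $\iota(2P)$, which lies in $\widehat E(\mm)$ by Lemma \ref{lem:formal}.
\end{proof}

For an elliptic curve $A/\Q$, let $\Lambda(A)$ be the period lattice of $\omega_A$, so that $A(\CC)=\CC/\Lambda(A)$ and $\omega_A=dz$. This lattice is stable under complex conjugation, so it has a least positive real element $w$, and we can write
\[
 \Lambda(A)=w(\Z+\Z\tau),\qquad w>0,\quad\operatorname{Im}\tau>0.
\]
The identity component of $A(\R)$ is $\R/\Z w$, and it has index $1$ or $2$ \cite[Corollary V.2.3.1]{ataec}. Hence
\begin{equation}\label{eq:period}
 \Omega(A)\in\{w,2w\}.
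\end{equation}
The minimal discriminant $\Delta(A)$ equals the discriminant $g_2^3-27g_3^2$ of the lattice $\Lambda(A)$. By Jacobi's formula \cite[Theorem I.8.1]{ataec},
\begin{equation}\label{eq:delta}
 \Delta(A)=\Bigl(\frac{2\pi}{w}\Bigr)^{12}q\prod_{k\geq1}(1-q^k)^{24},\qquad q=e^{2\pi i\tau}.
\end{equation}

\begin{lemma}\label{lem:lattice}
In the situation of Lemma \ref{lem:diff}, write $\Lambda(E^d)=w(\Z+\Z\tau)$ as above. Then $\Lambda(F^d)=w(\Z+\Z\cdot3\tau)$. In particular, $E^d$ and $F^d$ have the same least positive real period.
\end{lemma}

\begin{proof}
The point $P$ is real and has odd order, so it lies on the identity component of $E^d(\R)$. Thus $P$ is the class of $\pm w/3$. By Lemma \ref{lem:diff}, $\phi$ is induced by $z\mapsto\pm3z$. Since its kernel is $\langle P\rangle$, we get
\[
 \tfrac13\Lambda(F^d)=\Lambda(E^d)+\Z\,\tfrac w3=\Z\,\tfrac w3+\Z\,w\tau.\qedhere
\]
\end{proof}

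\begin{proof}[Proof of Theorem \ref{thm:three}]
Put $A_0=E^d$ and write $\Lambda(A_0)=w(\Z+\Z\tau)$. As long as $A_n$ has a rational point of order $3$, let $A_{n+1}$ be the quotient of $A_n$ by the group that this point generates. By Lemmas \ref{lem:diff} and \ref{lem:lattice} and induction, each $A_n$ is the twist by $d$ of a curve with good reduction at $3$, and
\[
 \Lambda(A_n)=w(\Z+\Z\cdot3^n\tau).
\]
If the process never stopped, then by \eqref{eq:delta} the non-zero integers $\Delta(A_n)$ would tend to $0$. So some $A_n$ has no rational point of order $3$.

The groups $A_n(\Q)$ and $\Sha(A_n/\Q)$ are finite by Theorem \ref{thm:cas}, and $A_n(\Q)$ is killed by $6$ by Proposition \ref{prop:torsion}. Hence $A_n(\Q)$ is a $2$-group and $B(A_n)\in\Z[\frac12]$. By \eqref{eq:period}, both $\Omega(A_0)$ and $\Omega(A_n)$ lie in $\{w,2w\}$. Theorem \ref{thm:cas} now gives
\[
 B(E^d)=\frac{\Omega(A_n)}{\Omega(A_0)}\,B(A_n)\in\Z[\tfrac12].\qedhere
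\]
\end{proof}

\begin{theorem}\label{thm:general}
Let $E/\Q$ have conductor $N$, and suppose that some prime not dividing $N$ ramifies in $\Q(\sqrt d)$. If $L(E^d,1)\neq0$, then $E^d(\Q)$ and $\Sha(E^d/\Q)$ are finite and, up to a power of $2$,
\[
 |E^d(\Q)|^2\quad\text{divides}\quad|\Sha(E^d/\Q)|\cdot\prod_{p\mid N}c_p(E^d).
\]
\end{theorem}

\begin{proof}
Finiteness is Theorem \ref{thm:kol}. We may assume that $E^d(\Q)$ is not a $2$-group. By Proposition \ref{prop:torsion}, the non-empty set of primes $p\nmid N$ that ramify in $\Q(\sqrt d)$ is then $\{3\}$. So $3\nmid N$ and $3\mid d$, and Theorem \ref{thm:three} gives the divisibility with the product taken over all primes. It remains to check that $c_p(E^d)$ is a power of $2$ for every $p\nmid N$.

If $p\nmid3N$, then $p$ is unramified in $\Q(\sqrt d)$, so $E^d$ has good reduction at $p$ \cite[Proposition VII.5.4(a)]{aec} and $c_p(E^d)=1$. For $p=3$, the minimal equation \eqref{eq:twist} reduces to $y^2=x^3$, whose singular point is $(0,0)$. Let $P\in E^d(\Q_3)$ with $2P=(x,y)\neq O$. By Lemma \ref{lem:formal} we have $x/d\notin\Z_3$, so $\ord_3(x)\leq0$ and $2P$ does not reduce to $(0,0)$. Thus the quotient of $E^d(\Q_3)$ by the subgroup of points with non-singular reduction is killed by $2$, and its order $c_3(E^d)$ is a power of $2$.
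\end{proof}

\begin{corollary}\label{cor:agashe}
Parts (ii) and (iii) of Theorem \ref{thm:main} hold. So does Conjecture \ref{conj}, whether or not $E$ is optimal.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main}, any prime factor of $d$ ramifies in $\Q(\sqrt d)$ and does not divide $N$, so Theorem \ref{thm:general} applies. For Part (iii), note that the product over $p\mid N$ divides the product over $p\mid2N$. In Conjecture \ref{conj}, let $d$ be the square-free part of $-D$, so that $E^{-D}\cong E^d$. Any prime factor of $D$ ramifies in $\Q(\sqrt d)$ and does not divide $N$, so Theorem \ref{thm:general} applies again.
\end{proof}

\end{document}
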